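\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\pfbegin}{\noindent {\bf Proof:\ }}
\newcommand{\pfend}{\hspace*{\fill}$\Box$\par\bigskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dlog}{d\log}
\newcommand{\diag}{\mathrm{diag}}
\title{The Failure of Elementary Factorization over Rings of Entire
Functions with Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $n\geq 3$, an $n\times n$ matrix of determinant $1$ is a product of
elementary matrices both over the polynomial ring $\C[z_1,\ldots,z_m]$
(Suslin) and over the ring of all entire functions on $\C^m$ (Ivarsson and
Kutzschebauch). We show that this fails, for all $n\geq 2$ and $m\geq 1$,
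over the Paley--Wiener algebra, over the functions of exponential type, and
over the functions of order at most $\sigma$ for any $\sigma>0$. Each of
these rings has uncountable $SK_1$. More precisely, there are $2\times 2$
matrices of order $\sigma$ in one variable such that every elementary
factorization, of any length and after any stabilization, contains a factor
of order at least $2\sigma$.
\end{abstract}

\section{Introduction}
In 1977, A. Suslin \cite{suslin} proved that for $n\geq 3$ every matrix in
$SL_n(\C[z_1,\ldots,z_m])$ factors into elementary matrices, in contrast
with P.M. Cohn's example \cite{cohn} for $n=2$. After L. Vaserstein
\cite{vas} had treated continuous functions, M. Gromov \cite{gromov} asked
for the holomorphic analogue. This {\em Gromov--Vaserstein problem} was
solved by B. Ivarsson and F. Kutzschebauch \cite{ik}, whose theorem for
Euclidean spaces reads:
\begin{quote}
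Every holomorphic map $\C^m\to SL_n(\C)$ is a finite product of elementary
matrices whose entries are entire functions.
\end{quote}

\begin{definition}
Let $R$ be a commutative ring. For $i\neq j$ and $a\in R$, the elementary
matrix $E_{ij}(a)$ is obtained from the identity by placing $a$ in position
$(i,j)$. These matrices generate a subgroup $E_n(R)$ of $SL_n(R)$. Under the
embeddings $A\mapsto\diag(A,1)$ one obtains the abelian group
$$SK_1(R)=\bigcup_n SL_n(R)\Big/\bigcup_n E_n(R).$$
\end{definition}

The two theorems leave open whether the factors of a transcendental matrix
can be chosen to grow like the matrix itself. The basic case is the
{\em Paley--Wiener algebra}, which consists of the entire functions on $\C^m$
satisfying
$$|f(z)|\leq C(1+|z|)^Ce^{C|{\rm Im}\,z|}\quad\mbox{for some } C.$$
The Fourier transform identifies it with the convolution algebra
${\cal E}'(\R^m)$ of compactly supported distributions. In this case the
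question is whether Suslin's theorem extends from differential operators with
constant coefficients to convolution operators.

The closest results known to us are positive. Suslin's theorem also holds
with Laurent variables \cite{suslin}, and hence for exponential polynomials.
Null-homotopic matrices over commutative Banach algebras factor as well (see
\cite{dk}). The one negative result close to ours concerns the number of
factors: W. van der Kallen \cite{vdk} showed that it is unbounded in
$SL_3(\C[z])$.

In this paper, we answer the question in the negative. For $\sigma>0$, let
${\cal A}_\sigma$ be the ring of entire functions on $\C$ with
$|f(z)|\leq Ce^{C|z|^\sigma}$ for some $C$. Let ${\cal O}_{<2\sigma}$ be the
larger ring of entire functions of order less than $2\sigma$.

\begin{thm}\label{thm:main}
For every $\sigma>0$, the image of $SL_2({\cal A}_\sigma)$ in
$SK_1({\cal O}_{<2\sigma})$ is uncountable. In particular, there is
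$A\in SL_2({\cal A}_\sigma)$ such that
\begin{equation}\label{eq:main}
\diag(A,I_{n-2})\notin E_n({\cal O}_{<2\sigma})\quad\mbox{for all } n\geq 2.
\end{equation}
For $\sigma=1$, both assertions hold with matrices whose entries satisfy
$|f(z)|\leq Ce^{|{\rm Im}\,z|}$.
\end{thm}

\begin{remark}
The principle that a short word involves only a few symbols in $K_2$ comes
from \cite{vdk}. The use of the rank of a $2$-form as an obstruction goes
back to D. Mumford \cite{mumford}. These arguments are algebraic, whereas our
factors range over an infinite-dimensional space. We therefore replace the
comparison of dimensions by an estimate of volumes.
\end{remark}

\begin{itemize}
\item In section 2, we attach a $2$-form to a word in elementary matrices,
find its poles, and split it into pieces of small $L^2$-norm.
\item In section 3, we substitute polynomials into the word and record $M$
zeros of the upper left entry, together with a value at each zero. We bound
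the volume of the set of data that can occur.
\item In section 4, we pass from polynomials to entire functions. In a disc
of radius $r$ we gain a factor of roughly $\exp(-r^{2\sigma})$, while
factors of order $\tau$ cost roughly $\exp(r^\tau)$.
\item In section 5, we construct matrices with random data and prove
Theorem~\ref{thm:main}.
\item In section 6, we give the consequences in several variables and say
what remains open.
\end{itemize}

\section{The 2-Form of a Word}
Fix $n\geq 2$ and a {\em word}, that is, a map
$$\pi:\C^N\to SL_n(\C),\qquad
\pi(\xi)=E_{i_1j_1}(\xi_1)\cdots E_{i_Nj_N}(\xi_N).$$
In this section and the next, $C$ denotes constants that depend only on
$\pi$. We write $\Delta_j(P)$ for the leading principal $j\times j$ minor of
$P$.

\begin{definition}
For holomorphic maps $P,Q,P_1,\ldots,P_m$ from a complex manifold to
$SL_n(\C)$, put
$$\langle P,Q\rangle={\rm tr}(P^{-1}dP\wedge dQ\,Q^{-1}),\qquad
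\omega(P_1,\ldots,P_m)=\sum_{j=2}^m\langle P_1\cdots P_{j-1},P_j\rangle .$$
Where no $\Delta_j(P)$ vanishes, write $P=LHU$ with $L$ lower unitriangular,
$H$ diagonal and $U$ upper unitriangular, and put $\beta(P)=\omega(L,H,U)$.
\end{definition}

The form $\langle P,Q\rangle$ is the Polyakov--Wiegmann cocycle \cite{pwieg}.
The product rule gives
$\langle P,Q\rangle+\langle PQ,S\rangle=\langle Q,S\rangle+\langle P,QS\rangle$.
By induction, consecutive arguments of $\omega$ can be grouped:
\begin{equation}\label{eq:group}
\omega(\ldots,P_p,\ldots,P_q,\ldots)
=\omega(\ldots,P_p\cdots P_q,\ldots)+\omega(P_p,\ldots,P_q).
\end{equation}
We have $\langle P,P^{-1}\rangle=0$, and $\langle WP,Q\rangle=\langle
P,Q\rangle$ for constant $W$. Also, $\langle P,Q\rangle=0$ if one argument
takes values in a parabolic subgroup and the other in its unipotent radical,
since the two Lie algebras are orthogonal for the trace form. For diagonal
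$H$ and $H'$,
\begin{equation}\label{eq:diag}
\langle H,H'\rangle=\sum_j \dlog H_{jj}\wedge \dlog H'_{jj}.
\end{equation}
Finally, suppose that $P$ is diagonal except for one block
$\left(\begin{smallmatrix}f&g\\h&k\end{smallmatrix}\right)$ in two
consecutive rows and columns. The off-diagonal entries of $L$ and $U$ are
then $h/f$ and $g/f$, so
\begin{equation}\label{eq:block}
\beta(P)=\frac{f^2}{fk-gh}\,d\Big(\frac hf\Big)\wedge d\Big(\frac gf\Big)
=\frac{dh\wedge dg+\dlog f\wedge(g\,dh-h\,dg)}{fk-gh}.
\end{equation}

\begin{lemma}\label{lem:pole}
Near a point of $SL_n(\C)$ where $\Delta_1=0$ and $\Delta_j\neq 0$ for
$j\geq 2$, the entries $P_{12}$ and $P_{21}$ do not vanish, and
$$\beta(P)-\dlog P_{11}\wedge\dlog(P_{12}/P_{21})$$
extends holomorphically.
\end{lemma}
\pfbegin
At such a point, $\Delta_2=-P_{12}P_{21}\neq 0$. Near it we have a holomorphic
decomposition $P=L'P'U'$. Here $L'$ and $U'$ are lower and upper
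unitriangular, and $P'$ is diagonal except for its upper left $2\times 2$
block, which is that of $P$. By (\ref{eq:group}),
$$\beta(P)=\omega(L',P',U')+\beta(P').$$
The first term is holomorphic. For the second, use (\ref{eq:block}) and note
that $1/(fk-gh)+1/(gh)$ is divisible by $f$.
\pfend

The form attached to the word $\pi$ is the rational $2$-form on $\C^N$
$$\lambda=\omega\big(E_{i_1j_1}(\xi_1),\ldots,E_{i_Nj_N}(\xi_N)\big)
-\beta(\pi(\xi)).$$
Its first term is polynomial, so its poles are those of $-\beta(\pi(\xi))$.
We compare $\lambda$ with two model forms on $\C^2$. For
$\epsilon\in\{0,1\}$ and $T\geq 1$, let
$$\kappa_\epsilon=\frac{du\wedge dv}{\epsilon+uv},\qquad
Q_\epsilon(T)=\{|u|,|v|\leq e^T,\ |\epsilon+uv|\geq e^{-T}\}.$$
For a holomorphic form $\Omega=F\,dy_1\wedge\cdots\wedge dy_m$ of top degree,
$|\Omega|^2$ means $|F|^2$ times Lebesgue measure. Then
\begin{equation}\label{eq:mass}
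\int_{Q_\epsilon(T)}|\kappa_\epsilon|^2\leq CT^2.
\end{equation}
For $\epsilon=0$ this holds because $e^{-2T}\leq|u|,|v|\leq e^T$ on $Q_0(T)$.
For $\epsilon=1$, the part where $|uv|\leq 1/2$ has volume $O(T)$, and the
integrand there is at most $4$. On the remaining part put $t=1+uv$. Then
$\kappa_1=\dlog u\wedge\dlog t$, and both $\log|u|$ and $\log|t|$ are $O(T)$.

The next lemma is a version, for forms and with bounds, of the usual
reduction of a relation among elementary matrices to symbols (compare
\cite[\S 9]{milnor}).

\begin{lemma}\label{lem:symbols}
There is a finite set ${\cal F}$ of pairs $(\Phi,\epsilon)$, with $\Phi$ a
rational map from $\C^N$ to $\C^2$ and $\epsilon\in\{0,1\}$, that has the
following property. Suppose that $T\geq 1$, that $|\xi_l|\leq e^T$ for all
$l$, and that $|\Delta_j(\pi(\xi))|\geq e^{-T}$ for all $j$. Then, near
$\xi$, the form $\lambda$ is a sum of at most $C$ forms
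$\Phi^*\kappa_\epsilon$, where $(\Phi,\epsilon)\in{\cal F}$, the map $\Phi$
is regular at $\xi$, and $\Phi(\xi)\in Q_\epsilon(CT)$.
\end{lemma}
\pfbegin
Write $\pi=LHU$. Grouping from the middle gives
$\omega(L,H,U,U^{-1},H^{-1},L^{-1})=0$, and so
$\omega(U^{-1},H^{-1},L^{-1})=-\beta(\pi)$. Hence
$$\lambda=\omega\big(E_{i_1j_1}(\xi_1),\ldots,E_{i_Nj_N}(\xi_N),
U^{-1},H^{-1},L^{-1}\big).$$
Expand each lower unitriangular argument into factors $E_{i+1,i}(v)$, with $v$
polynomial in its entries. This can be done by means of
$E_{ij}(v)=[E_{i,i-1}(v),E_{i-1,j}(1)]$ for $i>j+1$, and it does not change
$\omega$. We get
$$\lambda=\omega(Y_1,\ldots,Y_m),\qquad Y_1\cdots Y_m=I,\qquad m\leq C,$$
where each $Y_j$ is upper unitriangular, diagonal, or of the form
$E_{i+1,i}(v)$. The entries of the $Y_j$ are fixed rational functions, bounded
by $e^{CT}$ at our point.

For a constant $W\in SL_n(\C)$, consider the polynomial
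$p_W=\prod_{i,j}\Delta_i(WG_j)$ in $(G_0,\ldots,G_m)\in SL_n(\C)^{m+1}$. These
polynomials have no common zero. By the Nullstellensatz, a fixed finite number
of them satisfy an identity $\sum_Wq_Wp_W=1$ with polynomial coefficients
$q_W$. Evaluate it at $G_j=Y_1\cdots Y_j$. For one of these finitely many $W$,
the matrices $P_j=WY_1\cdots Y_j$ therefore satisfy
\begin{equation}\label{eq:minors}
e^{-CT}\leq|\Delta_i(P_j)|\leq e^{CT}
\end{equation}
at $\xi$, for all $i$ and $0\leq j\leq m$. Since $P_0=P_m=W$, we have the
telescoping sum
$$\lambda=\sum_{j=1}^m
\big(\beta(P_{j-1})+\langle P_{j-1},Y_j\rangle-\beta(P_j)\big).$$
To compute one term, write now $P_{j-1}=LHU$ and $Y=Y_j$. The term equals
$\omega(L,H,U,Y)-\beta(LHUY)$.

\medskip
\noindent Case 1: $Y$ is upper unitriangular. The term is
$\langle U,Y\rangle=0$.

\medskip
\noindent Case 2: $Y$ is diagonal. Replacing the pair $(U,Y)$ by
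$(Y,Y^{-1}UY)$ does not change $\omega$, so the term is $\langle H,Y\rangle$.

\medskip
\noindent Case 3: $Y=E_{i+1,i}(v)$. Put $u=U_{i,i+1}$ and $X=E_{i,i+1}(u)$,
and write $U=XU_1$. Both $U_1$ and $U_2=Y^{-1}U_1Y$ lie in the unipotent
radical of the parabolic subgroup with one $2\times 2$ block in rows $i,i+1$.
Hence
$$\omega(L,H,U,Y)=\omega(L,H,X,Y,U_2).$$
Let $XY=L_0H_0U_0$. The nontrivial entries of $H_0$ are $t$ and $t^{-1}$, where
$$t=1+uv=\Delta_i(P_j)/\Delta_i(P_{j-1}).$$
By (\ref{eq:block}),
$$\langle X,Y\rangle-\beta(XY)
=du\wedge dv-\Big(\frac{2uv}{t}-1\Big)du\wedge dv
=2\,\frac{du\wedge dv}{1+uv}.$$
Replace $(X,Y)$ by $(L_0,H_0,U_0)$, then replace $(H,L_0)$ by
$(HL_0H^{-1},H)$, and group. The term becomes
$$\langle H,H_0\rangle+2\,\frac{du\wedge dv}{1+uv}.$$

\medskip
By (\ref{eq:diag}), every term is thus a sum of pullbacks of $\kappa_0$ and
$\kappa_1$. The required bounds on their arguments follow from
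(\ref{eq:minors}) and the bounds on the $Y_j$.
\pfend

\section{A Volume Estimate for Polynomial Words}
For an $N$-tuple $x$ of functions of $z$, write
$\Delta_j^x(z)=\Delta_j(\pi(x(z)))$. We fix the following data.
\begin{itemize}
\item Real numbers $r\geq 4$ and $T\geq 2$, and integers $D\geq M\geq 1$.
Let $\Sigma$ be the union of the circles $|z|=1$ and $|z|=r$.
\item A function $f_0$, holomorphic near $|z|\leq r$, whose zeros in that disc
are $M$ simple zeros $b_1,\ldots,b_M$. We assume $|f_0|\geq e^{-T}$ on
$\Sigma$.
\item Radii $\eta_i>0$ such that the discs $|z-b_i|\leq 2\eta_i$ are disjoint
and lie in $1<|z|<r$.
\end{itemize}

\begin{definition}\label{def:K}
Let $K$ be the set of $N$-tuples $x$ of polynomials of degree less than $D$
such that
\begin{enumerate}
\item $|x_l|\leq e^T$ on $|z|\leq r$ for all $l$;
\item $|\Delta_1^x/f_0-1|\leq 1/10$ and $|\Delta_j^x-1|\leq 1/10$ on $\Sigma$,
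for $j\geq 2$;
\item for each $i$, $\Delta_1^x$ has a zero $a_i$ with $|a_i-b_i|\leq\eta_i$.
\end{enumerate}
For $x\in K$, put
$$c_i=\frac{\pi(x(a_i))_{12}}{\pi(x(a_i))_{21}},\qquad
\Psi(x)=(a_i,c_i)_{i\leq M}\in(\C\times\C^*)^M.$$
\end{definition}

By Rouch\'e's theorem, the $a_i$ are simple zeros and are the only zeros of
$\Delta_1^x$ in $|z|\leq r$. The other minors have no zeros there, by the
maximum principle. So $\Psi$ is well defined and continuous on the compact set
$K$. On $(\C\times\C^*)^M$ we use the Haar measure $\mu=|\Omega|^2$, where
$$\Omega=\bigwedge_{i=1}^M da_i\wedge\dlog c_i.$$

\begin{thm}\label{thm:volume}
(Volume Estimate) For every integer $s\geq 2$ with $Ns\leq M$,
$$\mu(\Psi(K))^{1/2}\leq (DT)^{CD}\;r^{M+Ns^2}\,
\prod_{i=1}^M\Big(\frac{|b_i|+2\eta_i}{r}\Big)^{s}.$$
\end{thm}
\pfbegin
We may assume that $K$ contains a point $x^0$. Let ${\bf E}$ be the vector
space of triples $(x,p,w)$, where $x$ is an $N$-tuple of polynomials of degree
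less than $D$, $p=(p_1,\ldots,p_{n-1})$ consists of polynomials of degree at
most $nND$, and $w\in\C^M$. Its dimension $\ell$ is at most $CD$. Let
$\|(x,p,w)\|$ be the largest of the numbers
$$e^{-T}\max_{|z|\leq r}|x_l|,\qquad 5\max_\Sigma|p_1/f_0|,\qquad
5\max_\Sigma|p_j|\ \ (j\geq 2),\qquad |w_i|/\eta_i.$$
Let $V$ be the set of triples of norm less than $2$ that satisfy
$$p_j=\Delta_j^x-\Delta_j^{x^0},\qquad
\Delta_1^x(a_i)=0,\quad\mbox{where } a_i=b_i+w_i.$$
Each element of $K$ gives a point of $V$ of norm at most $1$. On $V$,
condition 2 of Definition~\ref{def:K} holds with $1/2$ in place of $1/10$.
So, as before, the $a_i$ are simple and are the only zeros of any
$\Delta_j^x$ in $|z|\leq r$. Thus $V$ is a closed complex submanifold of the
open ball, with $x$ as a coordinate, and $\Psi$ is holomorphic on $V$. We
write $\Omega$ for $\Psi^*\Omega$ as well. If $ND<2M$, then $\Psi(V)$ has
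measure zero, so assume that $q=ND-2M\geq 0$.

By John's ellipsoid theorem, there are linear coordinates $y_1,\ldots,y_\ell$
on ${\bf E}$ whose Euclidean norm satisfies
$|y|\leq\|y\|\leq\sqrt{\ell}\,|y|$. By a {\em slice} we mean a set
$S=V\cap\{y_J=t\}$, where $J$ is a set of $q$ indices and $t$ is a regular
value of $y_J|_V$. A nonempty slice has dimension $2M$. For a holomorphic
$2M$-form $\Theta$, put $\|\Theta\|_S=(\int_S|\Theta|^2)^{1/2}$.

\medskip
\noindent{\bf Claim 1:} $\mu(\Psi(K))\leq(8\ell)^\ell\,\sup_S\|\Omega\|_S^2$.

\medskip
By Sard's theorem, the fiber of $\Psi$ over almost every point of $\Psi(K)$ is
a closed $q$-dimensional complex submanifold of the ball $\|y\|<2$. It
contains a point of norm at most $1$, and the open Euclidean ball of radius
$\ell^{-1/2}$ about that point lies in $\|y\|<2$. Let $v_q$ be the volume of
the unit ball of $\C^q$. Lelong's inequality says that a closed
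$q$-dimensional analytic subset of a ball of radius $\varrho$ that passes
through its center has volume at least $v_q\varrho^{2q}$. Our fiber therefore
has volume at least $v_q\ell^{-q}$. By Wirtinger's formula, this volume is
$\sum_J\int|dy_J|^2$. (See \cite{chirka} for both facts.)

Now apply Fubini's theorem twice, on the open set where $(\Psi,y_J)$ is
locally biholomorphic:
$$v_q\ell^{-q}\mu(\Psi(K))\leq\sum_J\int_V|\Omega\wedge dy_J|^2
=\sum_J\int_{|t|<2}\|\Omega\|^2_{V\cap\{y_J=t\}}\,|dt|^2 .$$
The right side is at most $2^\ell v_q4^q\sup_S\|\Omega\|_S^2$, which gives
Claim 1.

Let $\lambda_z$ be the pullback of $\lambda$ to $V$ under $x\mapsto x(z)$. It
is holomorphic on $V$ when $z\in\Sigma$.

\medskip
\noindent{\bf Claim 2:} For every slice $S$ and all
$\zeta_1,\ldots,\zeta_M\in\Sigma$,
$$\|\lambda_{\zeta_1}\wedge\cdots\wedge\lambda_{\zeta_M}\|_S\leq(DT)^{CD}.$$

Lemma~\ref{lem:symbols} applies to each $x(\zeta_i)$, with $2T$ in place of
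$T$. For a choice of $M$ pairs $(\Phi_i,\epsilon_i)\in{\cal F}$, put
$$\Phi(x)=\big(\Phi_i(x(\zeta_i))\big)_{i\leq M}\in\C^{2M},\qquad
\kappa=\kappa_{\epsilon_1}\wedge\cdots\wedge\kappa_{\epsilon_M},$$
where $\kappa_{\epsilon_i}$ is taken on the $i$-th factor $\C^2$. Let $S'$ be
the part of $S$ where each $\Phi_i$ is regular at $x(\zeta_i)$ and has its
value in $Q_{\epsilon_i}(CT)$. At each point of $S$, the modulus of our wedge
product is at most $C^M$ times the sum of the $1_{S'}|\Phi^*\kappa|$ over all
choices. There are at most $C^M$ choices.

Consider the points of $S'$ at which $\Phi|_S$ is locally biholomorphic and
takes a given value. They are isolated solutions in $(x,a)\in\C^{ND+M}$ of a
system made up of the $M$ equations $\Delta_1^x(a_i)=0$, the $q$ equations
$y_J=t$, and the $2M$ equations that prescribe $\Phi$. After clearing
denominators, these $ND+M$ equations have degree at most $CD$. By B\'ezout's
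theorem there are at most $(CD)^{ND+M}$ such points. Change of variables and
(\ref{eq:mass}) now give
$$\int_{S'}|\Phi^*\kappa|^2\leq(CD)^{ND+M}(CT^2)^M,$$
and Claim 2 follows.

\medskip
It remains to express $\Omega$ through the forms $\lambda_\zeta$. Fix a point
of $V$ and two tangent vectors there. The value of $\lambda_z$ on them is a
rational function of $z$, whose poles in $|z|\leq r$ are among the $a_i$. With
$d$ denoting differentiation along $V$ at fixed $z$,
$$\dlog\Delta_1^x(z)=-\frac{da_i}{z-a_i}+(\mbox{holomorphic near } z=a_i).$$
The value at $z=a_i$ of $\dlog\big(\pi(x(z))_{12}/\pi(x(z))_{21}\big)$ differs
from $\dlog c_i$ by a multiple of $da_i$. So Lemma~\ref{lem:pole} shows that
$\lambda_z$ has at most a simple pole at $a_i$, with residue
$da_i\wedge\dlog c_i$. The residue theorem for $\lambda_z/(z^s-1)$ gives
\begin{equation}\label{eq:residue}
\sum_{i=1}^M\frac{da_i\wedge\dlog c_i}{a_i^s-1}=\alpha-\nu,
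\end{equation}
where
$$\alpha=\frac{1}{2\pi\sqrt{-1}}\oint_{|\zeta|=r}
\frac{\lambda_\zeta\,d\zeta}{\zeta^s-1},\qquad
\nu=\frac1s\sum_{\zeta^s=1}\zeta\,\lambda_\zeta .$$
The form $\alpha$ is an integral of forms $\lambda_\zeta$ against a measure of
total variation at most $2r^{1-s}\leq 1$. For $\nu$ the total variation is
$1$. Moreover, $\nu$ is pulled back from $\C^{Ns}$, so $\nu^j=0$ for $j>Ns$.
By Minkowski's inequality and Claim 2,
\begin{align*}
\|(\alpha-\nu)^M\|_S
&\leq\sum_{j\leq Ns}\binom Mj(2r^{1-s})^{M-j}(DT)^{CD}\\
&\leq(4r)^M\,r^{Ns^2-sM}\,(DT)^{CD}.
\end{align*}
The $M$-th power of the left side of (\ref{eq:residue}) is
$M!\,\Omega/\prod_i(a_i^s-1)$, and $|a_i^s-1|\leq 2(|b_i|+2\eta_i)^s$. Hence
$$\|\Omega\|_S\leq 8^M(DT)^{CD}\,r^{M+Ns^2}
\prod_{i=1}^M\Big(\frac{|b_i|+2\eta_i}{r}\Big)^s.$$
Since $M\leq D$ and $\ell\leq CD$, Claim 1 completes the proof.
\pfend

\section{Reduction to Polynomial Words}
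Fix $\sigma>0$. From now on, constants $c,C>0$ may depend on $\sigma$. If
$\sigma=1$, let $f_0$ be the cosine function with $f_0(0)=1$ and zero set
$4+8\mathbb{Z}$. It satisfies $|f_0(z)|\leq e^{|{\rm Im}\,z|}$. For other
$\sigma$, let
$$f_0(z)=\prod_{j\geq 1}\Big(1-(z/4^j)^{m_j}\Big),\qquad
m_j=\lceil 4^{j\sigma}\rceil.$$
Let $b_1,b_2,\ldots$ be the zeros of $f_0$ in order of increasing modulus, and
let $\delta(z)$ be the distance from $z$ to the nearest one.

\begin{lemma}\label{lem:f0}
The function $f_0$ has the following properties.
\begin{enumerate}
\item $f_0\in{\cal A}_\sigma$, and $f_0$ has at most $Cr^\sigma$ zeros in
$|z|\leq r$.
\item The zeros are simple, $|b_i|\geq 4$, and
$|b_i-b_j|\geq c|b_i|^{-\sigma}$ for $j\neq i$.
\item $|f_0(z)|\geq c\min(1,\delta(z))/(1+|z|)$.
\item There is a sequence of radii $r\to\infty$, called {\em admissible}, for
which $\delta\geq 1$ on $|z|=r$ and $f_0$ has at least $cr^\sigma$ zeros in
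$|z|\leq r/3$.
\end{enumerate}
\end{lemma}
\pfbegin
For the cosine these properties are clear, with $r=8j$ and $j\geq 2$. For the
product, property 1 follows from
$$\log|f_0(z)|\leq\sum_{4^j\leq 2|z|}\big(\log 2+m_j\log^+(|z|/4^j)\big)
+\sum_{4^j>2|z|}|z|/4^j=O(1+|z|^\sigma).$$
Properties 2 and 4 are read off from the zeros, with $r=3\cdot 4^j$.

For property 3, note that $|f_0|\geq c$ on $|z|\leq 2$, and let
$4^j/2\leq|z|\leq 2\cdot 4^j$. The factors before the $j$-th have modulus at
least $1$. The product of those after it has modulus at least
$\prod_{l\geq 1}(1-2\cdot 4^{-l})$. Write $z=be^t$, where $b$ is a zero of the
$j$-th factor nearest to $z$ in argument. That factor then has modulus
$|1-e^{m_jt}|\geq c\min(1,|t|)$, while $\delta(z)\leq C|z||t|$.
\pfend

Put
$$\delta_i=c_1|b_i|^{-\sigma},\qquad \eta_i=c_2|b_i|^{-2\sigma-2}.$$
We take $c_1$ so small that $\delta_i\leq 1/2$ and the discs
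$|z-b_i|\leq 2\delta_i$ are disjoint. Let
$$X=\{z:\ |z-b_i|\geq\delta_i\mbox{ for all } i\}.$$
This set contains the unit circle and every circle of admissible radius. By
property 1 of Lemma~\ref{lem:f0},
\begin{equation}\label{eq:sum}
\sum_i\eta_i|b_i|/\delta_i<\infty .
\end{equation}
For a sequence $a=(a_i)$ with $|a_i-b_i|\leq\eta_i$, define
$$f_a(z)=f_0(z)\prod_i\frac{z-a_i}{z-b_i}.$$
We take $c_2$ so small that $2\eta_i\leq\delta_i$ and that, for all such $a$,
\begin{equation}\label{eq:close}
|f_a/f_0-1|\leq 1/20\quad\mbox{on } X.
\end{equation}
The function $f_a$ is entire. Its zeros are the $a_i$, and they are simple.
For an admissible $r$, let $M=M(r)$ be the number of $b_i$ in $|z|<r$.

\begin{thm}\label{thm:entire}
Fix $n\geq 2$, a word $\pi$, and numbers $B\geq 1$ and
$\tau\in(\sigma,2\sigma)$. For every large admissible $r$ there is a compact
set $Z_r\subset(\C\times\C^*)^M$ with
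$$\mu(Z_r)\leq\exp\big(-r^{2\sigma}/\log^3r\big)$$
that has the following property. Suppose that $x_1,\ldots,x_N$ are entire,
that $|x_l(z)|\leq\exp(B(1+|z|)^\tau)$, and that
$\pi(x(z))=\diag(A(z),I_{n-2})$, where $A$ has first row $(f_a,g)$. Then
$$\big(a_i,\,-g(a_i)^2\big)_{i\leq M}\in Z_r.$$
\end{thm}
\pfbegin
Choose $\tau'$ with $\tau<\tau'<2\sigma$, and put
$$T=B(1+8r)^\tau+1,\qquad D=\lceil r^{\tau'}\rceil,\qquad
s=\lfloor r^\sigma/\log^2r\rfloor .$$
We have $cr^\sigma\leq M\leq Cr^\sigma$, and $|f_0|\geq c/(1+r)$ on $\Sigma$.
So for large $r$ all the hypotheses of section 3 hold. Let $Z_r=\Psi(K)$.

Every ratio $(|b_i|+2\eta_i)/r$ in Theorem~\ref{thm:volume} is at most $1$, and
at least $cr^\sigma$ of them are at most $1/2$. Therefore
$$\log\mu(Z_r)\leq O(r^{\tau'}\log r)+O(r^{2\sigma}/\log^3r)
-c\,r^{2\sigma}/\log^2r .$$
Since $\tau'<2\sigma$, this gives the stated bound for large $r$.

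Now let $x$ be as in the statement. Let $\tilde x_l$ be the polynomial of
degree less than $D$ that interpolates $x_l$ at the zeros of
$$\chi(z)=z^{D-M}\prod_{i\leq M}(z-a_i),$$
counted with multiplicity. For $|z|\leq r$, Hermite's formula gives
$$|x_l(z)-\tilde x_l(z)|\leq\frac87\,\max_{|w|=8r}
\Big|\frac{\chi(z)\,x_l(w)}{\chi(w)}\Big|\leq e^T(2/7)^D.$$
Hence $|\Delta_j^{\tilde x}-\Delta_j^x|\leq e^{CT}(2/7)^D$ on the disc. Since
$T=o(D)$, this is less than $e^{-T}/20$ for large $r$, independently of $x$.
We have $\Delta_1^x=f_a$, and $\Delta_j^x=1$ for $j\geq 2$. By
(\ref{eq:close}), the tuple $\tilde x$ therefore satisfies conditions 1 and 2
of Definition~\ref{def:K}.

Finally, $\tilde x(a_i)=x(a_i)$, so condition 3 holds as well. From
$\det A(a_i)=1$ we get $A_{21}(a_i)=-1/g(a_i)$. Thus $\tilde x\in K$ and
$\Psi(\tilde x)=(a_i,-g(a_i)^2)_{i\leq M}$.
\pfend

\section{Matrices without a Factorization}
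The sets $Z_r$ are very small. By contrast, the zeros and values of a matrix
over ${\cal A}_\sigma$ can be prescribed freely in discs of radius $\eta_i$.

\begin{lemma}\label{lem:matrices}
Suppose that $|a_i-b_i|\leq\eta_i$ and $|\gamma_i-1|\leq\eta_i$ for all $i$.
Then there is a matrix
$$A_{a,\gamma}=\begin{pmatrix}f_a&g\\h&k\end{pmatrix}\in SL_2({\cal A}_\sigma)$$
with $g(a_i)=\gamma_i$ for all $i$. If $\sigma=1$, its entries are
$O(e^{|{\rm Im}\,z|})$.
\end{lemma}
\pfbegin
The function $f_a(z)/(z-a_i)$ has no zero in $|z-b_i|\leq\delta_i$. On the
boundary of that disc its modulus is at least $c/|b_i|$, by
Lemma~\ref{lem:f0} and (\ref{eq:close}). Hence $|f_a'(a_i)|\geq c/|b_i|$. By
(\ref{eq:sum}), the series
$$\varphi(z)=\sum_i\frac{\gamma_i-1}{f_a'(a_i)(z-a_i)},\qquad
\psi(z)=\sum_i\frac{1-\gamma_i^{-1}}{f_a'(a_i)(z-a_i)}$$
define meromorphic functions that are bounded on $X$. Put
$$g=1+f_a\varphi,\qquad h=-1+f_a\psi,\qquad
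k=\frac{1+gh}{f_a}=\psi-\varphi+f_a\varphi\psi .$$
Then $g$ and $h$ are entire, with $g(a_i)=\gamma_i$ and
$h(a_i)=-\gamma_i^{-1}$. So $k$ is entire too, and $f_ak-gh=1$. All four
entries are $O(1+|f_0|)$ on $X$. The maximum principle on the omitted discs,
whose radii are at most $1/2$, gives the growth estimates everywhere.
\pfend

We shall use the {\em Mennicke symbol} (see \cite[\S 13]{milnor}). Over any
commutative ring $R$, the class in $SK_1(R)$ of a matrix in $SL_2(R)$ depends
only on its first row $(f,g)$. If this class is denoted by $[f,g]$, then
$$[f,g]\,[f,g']=[f,gg'],\qquad [f,g+tf]=[f,g],\qquad [f,1]=1.$$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}:}
Choose all $a_i$, $\gamma_i$ and $\gamma_i'$ independently and uniformly in
the discs
$$|a_i-b_i|\leq\eta_i,\qquad|\gamma_i-1|\leq\eta_i,\qquad
|\gamma_i'-1|\leq\eta_i .$$
Put $c_i=-(\gamma_i/\gamma_i')^2$. For fixed $\gamma_i'$, the map
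$\gamma_i\mapsto c_i$ is injective on its disc, and
$|\dlog c_i|\geq|d\gamma_i|$. So, for the sets $Z_r$ of
Theorem~\ref{thm:entire},
$${\rm Prob}\big((a_i,c_i)_{i\leq M}\in Z_r\big)
\leq\mu(Z_r)\prod_{i\leq M}\eta_i^{-4}
\leq\exp\big(Cr^\sigma\log r-r^{2\sigma}/\log^3r\big).$$
The right side tends to $0$.

Let ${\cal Z}$ be the set of triples $(a,\gamma,\gamma')$ with the following
property: for some $n$, some word $\pi$, some integer $B\geq 1$ and some
rational $\tau\in(\sigma,2\sigma)$, the point $(a_i,c_i)_{i\leq M}$ lies in
$Z_r$ for all large admissible $r$. There are countably many choices of
$(n,\pi,B,\tau)$. Hence ${\cal Z}$ is a Borel set of probability zero.

Suppose that $A_{a,\gamma}$ and $A_{a,\gamma'}$ have the same class in
$SK_1({\cal O}_{<2\sigma})$, and denote their off-diagonal entries by $g,h$
and $g',h'$. Since $-g'h'\equiv 1$ modulo $f_a$, we get
$$[f_a,-gh']=[f_a,g]\,[f_a,g']^{-1}=1.$$
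So some matrix with first row $(f_a,-gh')$ is, after stabilization, a product
of elementary matrices over ${\cal O}_{<2\sigma}$. The finitely many factors
satisfy the growth hypothesis of Theorem~\ref{thm:entire} for some integer $B$
and some rational $\tau\in(\sigma,2\sigma)$. The value of $-gh'$ at $a_i$ is
$\gamma_i/\gamma_i'$. Therefore $(a,\gamma,\gamma')\in{\cal Z}$.

By Fubini's theorem we can fix $a$ so that, for all $\gamma$ outside a null
set, the set of $\gamma'$ with $(a,\gamma,\gamma')\in{\cal Z}$ is null.
Partition the sequences $\gamma$ according to the class of $A_{a,\gamma}$ in
$SK_1({\cal O}_{<2\sigma})$. Each part either lies in the exceptional null set
or contains a non-exceptional $\gamma$. In the second case it is null by the
preceding paragraph. Since all the parts are null, there are uncountably many
of them. Together with Lemma~\ref{lem:matrices}, this proves all the
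assertions.
\pfend

\section{Consequences and Remaining Questions}
\begin{cor}
Let $m\geq 1$ and $\sigma>0$, and let $R$ be one of the following rings of
entire functions on $\C^m$:
\begin{enumerate}
\item the functions of order at most $\sigma$;
\item the functions with $|f(z)|\leq Ce^{C|z|^\sigma}$ for some $C$, which for
$\sigma=1$ are the functions of exponential type;
\item the Paley--Wiener algebra, isomorphic to ${\cal E}'(\R^m)$.
\end{enumerate}
Then $SK_1(R)$ is uncountable. For every $n\geq 2$, the group $SL_n(R)$ is
different from $E_n(R)$ and has uncountable abelianization.
\end{cor}
\pfbegin
In the third case take $\sigma=1$. The matrices of Theorem~\ref{thm:main},
regarded as functions of $z_1$, lie in $SL_2(R)$. Restriction to the
$z_1$-axis is a ring homomorphism $R\to{\cal O}_{<2\sigma}$. Hence the
composite
$$SL_n(R)\to SK_1(R)\to SK_1({\cal O}_{<2\sigma})$$
has uncountable image. Its target is abelian, and it is trivial on $E_n(R)$.
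\pfend

By Suslin's theorem, it does not help to enlarge the elementary matrices by
other polynomial families, such as Cohn's matrix.

\begin{cor}
Let $A$ satisfy (\ref{eq:main}), and let $P:\C^q\to SL_n(\C)$ be a polynomial
map. If $x:\C\to\C^q$ is holomorphic and $P(x(z))=\diag(A(z),I_{n-2})$, then
some component of $x$ has order at least $2\sigma$.
\end{cor}
\pfbegin
By Suslin's theorem \cite{suslin}, of which H. Park and C. Woodburn \cite{pw}
gave an algorithmic proof, $\diag(P,1)$ is a product of elementary matrices
over the polynomial ring in $q$ variables. If all components of $x$ were in
${\cal O}_{<2\sigma}$, substituting them into this product would contradict
(\ref{eq:main}).
\pfend

\begin{remark}
Our matrices are produced by a random choice, and we do not exhibit an
explicit one. We also do not show that the exponent $2\sigma$ is optimal. In
particular, Theorem~\ref{thm:main} does not decide whether $SK_1$ vanishes for
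the ring of all entire functions of finite order. The argument stops at
$2\sigma$ because the B\'ezout number in Claim 2 then outweighs the gain from
(\ref{eq:residue}).
\end{remark}

\end{document}
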